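# The critical density for non-canonical inflation coupled to matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much inflation survives when conformally coupled non-relativistic matter is present initially. The dilution and backreaction of the matter are retained, and no slow-roll approximation is made. In the superconformal Starobinsky model, a field that would give $N_0$ e-folds in vacuum gives $\theta N_0[2/(1+\sqrt{1+r})]^{2/5}$, up to a logarithmic correction. Here $r$ is the initial ratio of matter to potential energy, and $0.955<\theta\le1$ at every density. The density needed to stop inflation therefore grows as $N_0^5$. We prove the corresponding law for the $\alpha$ models, and show that inflation cannot restart for $\alpha<9$ but can for $\alpha>9$. An explicit lower bound on the number of e-folds also allows radiation, shear and negative curvature.

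**Contents.** 1 Introduction. 2 Non-canonical inflation. 3 Matter coupled to inflation. 4 Discussion.

## 1 Introduction

Plateau potentials, such as that of the Starobinsky model [1], arise naturally from superconformal actions written in the Jordan frame [2, 3]. A heavy particle with constant mass in that frame has an inflaton-dependent mass in the Einstein frame. Any such particles present before inflation therefore exert a force on the inflaton.

Dong, Kinney and Stojkovic [4] and Brax and Davis [5] used this force to prepare the initial state for inflation. Céspedes and Davis [6] observed that in the superconformal Starobinsky model it pushes the field off the plateau. They concluded that a density of the order of the inflationary energy density prevents inflation. However, their estimate of the number of e-folds holds the conserved density fixed, whereas it falls by a factor $e^3$ in each e-fold.

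Several limits of the time-dependent problem are understood. Damour and Nordtvedt [7] described the relaxation of a scalar coupled to dust without a potential, and a cosmological term was added in [8]. Amendola [9] analysed the scaling solutions for a constant coupling. Carrasco, Kallosh and Linde [10] showed that an uncoupled field crosses a length of plateau only logarithmic in its initial energy. The high-density exponents found below can be anticipated from [9, 10]. For an uncoupled inflaton there are also global phase-space results [11] and no-hair arguments [12, 13, 14]. To our knowledge, the number of e-folds with coupled, diluting matter has not been obtained with a controlled error.

In this paper we obtain it for every initial density and every starting point on the plateau. Release the canonical field from rest at $\varphi_i$ in a flat universe, with matter energy density $\rho_i=rV(\varphi_i)$. For the Starobinsky model, put $N_0=\frac34e^{\sqrt{2/3}\varphi_i}$. We prove that the longest period of accelerated expansion in the entire future lasts

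$$N=N_0S+O\big(\ln(2+N_0S)\big),\qquad S=\theta(r)\left(\frac{2}{1+\sqrt{1+r}}\right)^{2/5}\tag{1.1}$$

e-folds. Here $0.955<\theta\le1$, and the error is uniform in $\varphi_i$ and $r$. We also prove a bound with no error term: at least 60 e-folds occur whenever

$$e^{\sqrt{2/3}\,\varphi_i}\ge92\,\big(3H_i^2/V_0\big)^{1/5},\tag{1.2}$$

where $V_0$ is the height of the plateau. This holds in every Bianchi type except IX, and the exponent $1/5$ is optimal. Thus the mechanism of [6] does operate, but its threshold can lie many orders of magnitude above $V_0$.

Section 2 introduces the models. Section 3 derives the e-fold law for a general class of plateaus, applies it to the Starobinsky and $\alpha$ models, and then treats general homogeneous data and the universal attractors. Section 4 discusses the scope of the results.

## 2 Non-canonical inflation

### 2.1 Basic setup

We set $M_{\rm Pl}=1$. If the Jordan-frame Lagrangian contains $\frac12\Omega^2R$, matter couples to $A^2g^E_{\mu\nu}$ with $A=1/\Omega$. We work in the Einstein frame, with canonical field $\varphi$ and smooth $V$ and $A$. Define

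$$p=-\dot\varphi,\qquad L=\sqrt{V/3},\qquad \beta_A=A_{,\varphi}/A .$$

An expanding homogeneous universe obeys

$$\begin{aligned}3H^2&=\tfrac12p^2+V+\rho+\sigma^2+\kappa,\\-2\dot H&=p^2+\rho+P+2\sigma^2+\tfrac23\kappa,\\ \dot p+3Hp&=V_{,\varphi}+Q .\end{aligned}\tag{2.1}$$

Here $H=\dot a/a$ is the mean expansion rate, $\sigma^2=\frac12\sigma_{ab}\sigma^{ab}$ is the shear, and $\kappa=-\frac12{}^{(3)}R$. In all Bianchi types except IX, $\kappa\ge0$ [12]. We assume $\kappa\geq0$, and that the matter density and mean pressure satisfy $0\le P\le\rho$. Conformally coupled matter has $Q=\beta_A(\rho-3P)$.

For dust in a flat isotropic universe, $\rho=A\hat\rho$, where $\hat\rho\propto a^{-3}$ is the conserved density used in [6]. In that case

$$\dot H=-\tfrac32(H^2-L^2)-\tfrac14p^2,\qquad \dot p+3Hp=6LL_{,\varphi}+\beta_A\rho.\tag{2.2}$$

The first equation shows that acceleration, $\dot H+H^2>0$, requires $H^2<V$.

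### 2.2 Starobinsky and $\alpha$ models

The $\alpha$ models [3, 6] have $\Omega^2=(1-\phi^2/6)^\alpha$ with $\phi=\sqrt6\tanh(b\varphi/2)$. Hence

$$A=\cosh^\alpha\frac{b\varphi}2,\qquad\beta_A=\beta\tanh\frac{b\varphi}2,\qquad b=\sqrt{\frac2{3\alpha}},\qquad\beta=\sqrt{\frac\alpha6}.\tag{2.3}$$

The standard potentials are

$$V_E=V_0(1-e^{-b\varphi})^2,\qquad V_T=V_0\tanh^2(b\varphi/2).\tag{2.4}$$

The superconformal Starobinsky model is $V_E$ with $\alpha=1$.

We use only the following properties, in which $b,\beta,\mu,\varphi_e$ are positive constants, $y=\mu e^{b\varphi}$ and $H_0=\sqrt{V_0/3}$.

* **(P1)** For $\varphi\ge\varphi_e$, we have $0<L_{,\varphi}\le L/\sqrt3$ and $L_{,\varphi\varphi}\le0$. At large $\varphi$, $L\to H_0$ and $yL_{,\varphi}=bH_0[1+O(1/y)]$.
* **(P2)** For $\varphi\ge\varphi_e$, we have $0<\beta_A\le\beta$ and $\beta_A=\beta+O(1/y)$.
* **(P3)** $V(0)=0$, and both $V_{,\varphi}$ and $\beta_A$ have the sign of $\varphi$. The ratio $|V_{,\varphi}|/V$ is bounded away from zero on bounded sets, and $A\to\infty$ as $|\varphi|\to\infty$.

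They hold for $V_E$ with $\mu=1$ and any $y_e\equiv y(\varphi_e)\ge1+\sqrt3\,b$. They hold for $V_T$ with $\mu=\frac12$ and $\sinh b\varphi_e\ge\sqrt3\,b$. The field starts at $\varphi_i>\varphi_e$ at $t=0$, and $t_e$ is the first time it reaches $\varphi_e$.

### 2.3 Onset of acceleration

We adapt Wald's argument [12] to a sloping potential. Equations (2.1) imply

$$\dot H\le-(H^2-L^2)-\tfrac13p^2,\qquad \dot H+H^2\ge3L^2-2H^2 .\tag{2.5}$$

Put $x=H/L$ and $n=\int_0^tL\,dt$. Completing the square in $p$ and using (P1) gives, for $t\le t_e$,

$$\frac{dx}{dn}\le1-x^2-\frac{p^2}{3L^2}+x\frac{L_{,\varphi}}L\frac pL\le1-\frac34x^2 .$$

Hence $x\le\frac2{\sqrt3}\coth\frac{\sqrt3n}2$ for any initial data. Since $\frac2{\sqrt3}\ln(3+\sqrt8)<2.04$, we conclude that

$$L^2\le H^2<\tfrac32L^2\quad\text{and}\quad\ddot a>0\qquad\text{for } n\ge2.04,\ t\le t_e .\tag{2.6}$$

## 3 Matter coupled to inflation

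In Sections 3.1–3.5 the universe is flat and isotropic, the matter is dust, and the field starts from rest. We write

$$r=\frac{\rho_i}{V(\varphi_i)},\quad h=\sqrt{1+r},\quad c=\frac{2\beta^2}3,\quad k=\frac{4b\beta}{3+2\beta^2},\quad N_0=\frac{y_i}{2b^2}.$$

Let $N$ be the supremum of the increase in $\ln a$ over time intervals on which $\ddot a>0$. Let $N_1$ be the same quantity restricted to the first descent, $0\le t\le t_e$. Constants $C$, and those implicit in $O(\cdot)$, depend on the model but never on $\varphi_i$ or $r$.

### 3.1 Motion on a flat plateau

First take $L$ constant and $\beta_A=\beta$. Introduce

$$m=H+L,\qquad s=\frac p{2\beta m},\qquad\ell=\frac{2L}m,\qquad d\tau=\tfrac32m\,dt .$$

Then $\rho=3m^2\omega$ with $\omega=1-\ell-cs^2$. With a prime denoting $d/d\tau$, equations (2.2) become

$$s'=F(s)-\ell,\qquad\ell'=\ell(1+cs^2-\ell),\qquad F(s)=(1-s)(1-cs^2).\tag{3.1}$$

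The initial point is $s=0$, $\ell=\ell_i=2/(1+h)$.

The convex region $\mathcal D=\{0\le s\le1,\ 0<\ell\le1-cs^2\}$ is forward invariant. Indeed, $\omega'=-\omega[\ell+2cs(1-s)]$, while $s'=\omega$ at $s=0$ and $s'=-\ell$ at $s=1$. Since $\ell'\ge\ell(1-\ell)$, every orbit in $\mathcal D$ tends to $(0,1)$, where both eigenvalues equal $-1$. Therefore

$$\Phi(s,\ell)=\int_0^\infty s\,d\tau,$$

evaluated along the orbit starting at $(s,\ell)$, is $C^1$ on a neighbourhood of $\mathcal D$. Define

$$\Delta(r)=\frac{4\beta}3\Phi(0,\ell_i),\qquad S(r)=e^{-b\Delta(r)}.\tag{3.2}$$

The quantity $\Delta$ is the total displacement of the field.

**The case $c<1$.** Differentiation gives two identities,

$$(\ln\ell-s)'=(1+c)s-cs(1-s)^2,\qquad[\ell(1-s)]'=s\ell^2+2cs^2(1-s)\ell .\tag{3.3}$$

The first integrates to

$$(1+c)\Phi(0,\ell_i)=-\ln\ell_i+cJ,\qquad J=\int_0^\infty s(1-s)^2d\tau .$$

On the right of the second, substitute $\ell=F-s'$. The terms linear in $s'$ integrate to zero, because $s$ vanishes at both ends. This leaves

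$$1-\ell_i=\int_0^\infty\Big\{s\,s'^2+s(1-s)^2\big[1+2cs(1-s)-c^2s^3(2-s)\big]\Big\}d\tau\ge(1-c^2)J .$$

**The case $c\ge1$.** The combination $G=p+\sqrt6H$ satisfies

$$\dot G=-\sqrt{3/2}\,pG+(\beta-\sqrt{3/2})\rho .\tag{3.4}$$

Thus $p\ge-\sqrt{2/3}\,\dot G/G$. In the other direction, (2.2) and the arithmetic–geometric mean inequality give $-\dot H\ge\sqrt{3/2}\,p\sqrt{H^2-L^2}$. Both inequalities integrate directly, and we have obtained the following.

**Result 1.** *For every $r\ge0$,*

$$\Delta=\frac{4\beta}{3+2\beta^2}\Big[\ln\frac{1+h}2+cJ\Big],\quad0\le J\le\frac1{1-c^2}\qquad(c<1),\tag{3.5}$$

$$\sqrt{2/3}\,\ln h\le\Delta\le\sqrt{2/3}\,\ln(h+\sqrt r)\qquad(c\ge1).\tag{3.6}$$

*For $c=1$ the first inequality in (3.6) is an equality.*

**Stability of the displacement.** To restore the slope of the potential we need the uniform estimate

$$|\partial_s\Phi|+|\ell\,\partial_\ell\Phi|\le C\quad\text{on }\mathcal D .\tag{3.7}$$

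For $c=1$, equation (3.4) gives $\Phi=\frac12\ln[(2+2s-\ell)/\ell]$, and (3.7) is immediate. For $c\ne1$ it holds on $\mathcal D\cap\{\ell\ge\frac12\}$ by compactness.

Consider then an orbit starting at $\ell<\frac12$ and reaching $\ell=\frac12$ at $\tau_1$. Variations $\xi=\delta s$ and $\eta=\delta\ln\ell$ obey

$$\xi'=-f\xi-\ell\eta,\qquad\eta'=2cs\,\xi-\ell\eta,\qquad f=(1-cs^2)+2cs(1-s).$$

The two terms of $f$ are non-negative on the closure of $\mathcal D$, and do not vanish together when $c\ne1$. Hence $f\ge f_0>0$. Put $U=|\xi|+d\,|\eta|$ with $d=f_0/(4c)$. Almost everywhere,

$$U'\le-\tfrac12f_0|\xi|+\ell U/d .$$

Before $\tau_1$ we have $\ell\le2\ell'$, so $\int_0^{\tau_1}\ell\,d\tau\le1$. Gronwall's inequality gives

$$U(\tau_1)+\tfrac12f_0\int_0^{\tau_1}|\xi|\,d\tau\le e^{1/d}U(0).$$

The variation of $\Phi$ equals $\int_0^{\tau_1}\xi\,d\tau$ plus the variation of $\Phi$ at time $\tau_1$, and the latter is at most $CU(\tau_1)$ in modulus. This proves (3.7).

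### 3.2 Number of e-folds

We return to the full equations (2.2), assume (P1) and (P2), and rescale time so that $H_0=1$.

**Separating the two forces.** On the actual solution write $p=v+q$, where

$$\dot v+3Hv=6LL_{,\varphi},\qquad\dot q+3Hq=\beta_A\rho,\qquad v(0)=q(0)=0 .$$

Both parts are non-negative up to $t_e$, so $\varphi$ decreases. The time $t_e$ is finite, because $H\le H_i$ and $V_{,\varphi}$ has a positive minimum on $[\varphi_e,\varphi_i]$. Using $H\ge L$, $L_{,\varphi\varphi}\le0$ and $p^2+2\rho\le6H^2$, we find

$$\tfrac d{dt}(v-2L_{,\varphi})\le-3H(v-2L_{,\varphi}),\qquad\tfrac d{dt}(q-2\beta H)\le-3H(q-2\beta H).$$

Therefore

$$0\le v\le2L_{,\varphi},\qquad0\le q\le2\beta H .\tag{3.8}$$

In particular, $W=p^2-q^2$ satisfies $0\le W\le2vp\le4|\dot L|$.

**The displacement due to matter.** Define $m$, $\ell$ and $\tau$ as before, now with the field-dependent $L$, and put $s=q/(2\beta m)$. Since $3m^2(1-\ell-cs^2)=\rho+W/2$, the point $(s,\ell)$ stays in $\mathcal D$. With $E=\dot L-W/4$, the exact equations are

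$$\begin{aligned}\dot s&=\tfrac32m(F-\ell)-\frac{sE}m-\frac W{4m}-\frac{(\beta-\beta_A)\rho}{2\beta m},\\ \dot\ell/\ell&=\tfrac32m(1+cs^2-\ell)+\frac{\dot L}L-\frac Em .\end{aligned}\tag{3.9}$$

The terms absent from (3.1) are bounded by $C[\,|\dot L|/L+\beta_A\rho/(ym)]$.

The integral of this bound from $0$ to $t$ is $O(1/y(t))$. For the first term this follows from $L=1-O(1/y)$. For the second, $\dot m\le0$ gives

$$\frac{\beta_A\rho}m=\frac{\dot q+3Hq}m\le2\beta\dot s+3p .$$

Since $1/y$ increases, integration by parts gives $\int_0^t(\dot s/y)\,dt\le1/y(t)$. Also $\int_0^t(p/y)\,dt\le1/(by(t))$.

Now differentiate $\Phi(s(t),\ell(t))$. The terms of (3.1) contribute $-\frac32ms=-3q/(4\beta)$, and (3.7) controls the others. Integrating,

$$D(t)\equiv\int_0^tq\,dt=\Delta(r)-\frac{4\beta}3\Phi(s(t),\ell(t))+O(1/y(t)).\tag{3.10}$$

**The duration of the descent.** Put

$$X=e^{b(D-\Delta)},\qquad u=\frac v{2L_{,\varphi}}\in[0,1],\qquad Y=y_iS(r),\qquad\Lambda=\ln(2+Y).$$

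By (3.10), $X\le C$. The product $yX$ starts at $Y$ and obeys $\frac d{dt}(yX)=-bv\,yX$. Hence $yX\le Y$, and by (P1),

$$Y=y_eX(t_e)+2b^2\int_0^{t_e}uX\,[1+O(1/y)]\,dt .\tag{3.11}$$

Let $t_1$ be the earlier of $t_e$ and the time at which $n=2.04$. Then $t_1\le C$, so $[0,t_1]$ contributes $O(1)$ to (3.11). It also contains at most $2.04\sqrt3$ accelerated e-folds, since acceleration requires $H<\sqrt3L$. If $t_1=t_e$, both $Y$ and $N_1$ are bounded, and (3.13) below holds trivially.

Otherwise (2.6) applies on $[t_1,t_e]$. There $H$ and $p$ are bounded and $\ell>\frac12$. By (3.7), (3.10) and $\Phi(0,1)=0$,

$$X\ge1/C,\qquad y\le CY,\qquad|1-X|\le C\,(p+H-L+1/y).$$

We claim that

$$\int_{t_1}^{t_e}\big[\,p+1/y+\rho+(H-L)+(1-u)\big]dt\le C\Lambda .\tag{3.12}$$

The terms are estimated in turn.

1. $\int p\,dt=b^{-1}\ln[y(t_1)/y_e]\le C\Lambda$.
2. Integrating the second equation of (2.2) gives $\int(6LL_{,\varphi}+\beta_A\rho)\,dt\le C\Lambda$. This bounds the integrals of $1/y$ and $\rho$.
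3. The constraint $3(H^2-L^2)=\rho+p^2/2$ then bounds the integral of $H-L$.
4. The equation for $v$ reads $3L(1-u)=\dot u+3(H-L)u+u\,\frac d{dt}\ln L_{,\varphi}$. The function $\ln L_{,\varphi}$ increases monotonically, by at most $C\Lambda$.

Inserting (3.12) into (3.11) gives $Y=2b^2(t_e-t_1)+O(\Lambda)$. The expansion accelerates throughout $[t_1,t_e]$, and (3.12) also gives $\int_{t_1}^{t_e}H\,dt=t_e-t_1+O(\Lambda)$. This proves the e-fold law.

**Result 2.** *Under (P1) and (P2), for all $\varphi_i>\varphi_e$ and all $r\ge0$,*

$$\big|N_1-N_0S(r)\big|\le C\ln\big(2+N_0S(r)\big).\tag{3.13}$$

### 3.3 Evolution after the first descent

A field driven off the plateau at high density might overshoot and climb back. We now exclude this when (P3) also holds and $c<1$. Consider

$$B=\frac{3H^2A}\rho\propto a^3H^2,\qquad A\le B,\qquad\frac{\dot B}B=\frac{V-p^2/2}H .\tag{3.14}$$

For $V=0$, $\ln B$ plays the role of the energy in the mechanical analogy of [7].

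Let $B_0=2A(\varphi_e)/(1-c)$. Let $I$ be the compact interval on which $A\le2B_0$, and let $V_*=\max_IV$. By (3.8), $p(t_e)\le2\beta H+C$. We can therefore fix $H_*>\max(H_0,\sqrt{V_*})$, independent of the data, such that $H(t_e)\ge H_*$ implies $\rho/(3H^2)\ge(1-c)/2$ at $t_e$. In that case $B(t_e)\le B_0$.

While $\varphi\in I$ and $H\ge H_*$, equation (2.2) gives $-\dot H\ge H^2$. Thus $\ln B$ grows by at most

$$V_*\int_{H_*}^\infty\frac{dH}{H^3}\le\frac12<\ln2 .$$

After $t_e$, the field therefore cannot leave $I$ until $H\le H_*$.

Outside $I$ both forces point inward, and $H\ge L_*\equiv\min_{\partial I}L>0$. An outward speed, initially at most $\sqrt6H_*$, decays at least as fast as $e^{-3L_*t}$. Each excursion has length at most $\sqrt6H_*/(3L_*)$. Hence $|\varphi|\le\varphi_{\max}$ for all $t\ge t_e$, with $\varphi_{\max}$ independent of the data.

Now take any interval of acceleration after $t_e$. There $V>H^2$, so $\varphi$ has a fixed sign. Let $w=p\,\mathrm{sgn}(\varphi)/H$ and $\epsilon=-\dot H/H^2$, so that $w^2/2\le\epsilon<1$. Let $\lambda_0>0$ be a lower bound for $|V_{,\varphi}|/V$ on $|\varphi|\le\varphi_{\max}$. Then

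$$\frac{dw}{d\ln a}\ge\lambda_0-(3-\epsilon)w\ge\lambda_0-3\max(w,0).$$

The sign of $w$ changes at most once, from negative to positive, so $\int\max(w,0)\,d\ln a\le\varphi_{\max}$. The interval therefore contains at most $(2\sqrt2+3\varphi_{\max})/\lambda_0$ e-folds.

**Result 3.** *Under (P1)–(P3) with $\beta^2<3/2$, we have $N_1\le N\le N_1+C$. Thus (3.13) holds for $N$.*

### 3.4 Starobinsky model

Here $c=1/9$ and $k=2/5$. Equation (3.5) gives $S=\theta\,\ell_i^{2/5}$ with

$$0\le-\ln\theta=kcJ\le\tfrac25\cdot\tfrac19\cdot\tfrac{81}{80}=0.045 .$$

Together with Results 2 and 3, this proves (1.1). Matter with $r=1$ reduces the leading term by between 7 and 12 per cent. Matter with $r=10^{10}$ reduces it by a factor of less than 80.

At large $r$ we have $S\simeq\theta(4/r)^{1/5}$, and $3.19<4\theta^5\le4$. Suppose that $N_*$ e-folds are required, with $N_*$ and $N_0/N_*$ sufficiently large. Then

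$$N>N_*\ \ \text{for all }r<3.1\Big(\frac{N_0}{N_*}\Big)^5,\qquad N<N_*\ \ \text{for all }r>4.1\Big(\frac{N_0}{N_*}\Big)^5 .\tag{3.15}$$

This locates the critical density.

In [6] it is the conserved density $\hat\rho_i$ that is compared with $V_0$. At fixed $\hat\rho_i>0$, the ratio $r$ grows as $N_0^{1/2}$, so $N$ grows as $N_0^{9/10}$. No fixed density, in either sense, prevents inflation from the whole plateau.

### 3.5 $\alpha$ models

Now $c=\alpha/9$ and $k=4/(9+\alpha)$. For $\alpha<9$, Result 1 gives

$$S=\theta\Big(\frac2{1+h}\Big)^{4/(9+\alpha)},\qquad0\le-\ln\theta\le\frac{36\alpha}{(9+\alpha)^2(9-\alpha)} .\tag{3.16}$$

For $\alpha\ge9$ it gives

$$(h+\sqrt r)^{-2/(3\sqrt\alpha)}\le S\le h^{-2/(3\sqrt\alpha)},\tag{3.17}$$

with $S=(1+r)^{-1/9}$ exactly at $\alpha=9$. The high-density exponent thus changes from $2/(9+\alpha)$ to $1/(3\sqrt\alpha)$.

The restriction on $\beta$ in Result 3 cannot be dropped. To see this, take $V_T$ with $\alpha>9$ and fix a large $\varphi_i$. We use $2^{-\alpha}e^{\beta|\varphi|}\le A\le e^{\beta|\varphi|}$. Until the field first turns round, $0\le p\le\sqrt6H$ and (3.14) imply

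$$B\ge2^{-\alpha}\exp\big[\beta\varphi_i-\sqrt{3/2}\,(\varphi_i-\varphi)\big].\tag{3.18}$$

A first turning point must lie at $\varphi<0$. There $\dot p<0$, so it persists under small changes of the equations or data.

After rescaling time, the limit $r\to\infty$ is the system with $V=0$. For $w=p/H$ this reads

$$\frac{d\varphi}{d\ln a}=-w,\qquad\frac{dw}{d\ln a}=3\Big(1-\frac{w^2}6\Big)\Big(\beta_A-\frac w2\Big).$$

Suppose its solution never turned. Since $B$ decreases and $A\le B$, the field would tend to a finite limit. Then $w$ is integrable and has bounded derivative, so $w\to0$. The equation for $w$ forces $\varphi\to0$, and hence $B\to1$. This contradicts (3.18) for large $\varphi_i$, because $\beta>\sqrt{3/2}$.

Now consider the values of $r$ for which $3H_i^2>2V_0$, and let $t_r$ be the time at which $3H^2=2V_0$. By (2.2), this time is finite and continuous in $r$. For large $r$ the field turns before $t_r$. Near the lower end of the range it has not turned by $t_r$. Both conditions are open, so for some $r$ it first turns exactly at $t_r$, say at $\varphi=-\varphi_1$.

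At that moment $\rho=2V_0-V\ge V_0$, so $B\le2A$. Equation (3.18) yields

$$\varphi_1\ge\nu\varphi_i-C,\qquad\nu=\frac{\sqrt\alpha-3}{\sqrt\alpha+3}.$$

The field is now at rest on the opposite plateau with $\rho/V\le3$, and Result 2 applies afresh.

To travel this far, the field must have passed $-\varphi_e$ with speed at least $3L(\varphi_e)(\varphi_1-\varphi_e)$. For large $\varphi_i$ this implies $H^2>V_0$ at all earlier times, so the first descent contained no acceleration.

**Result 4.** *For $V_T$ with $\alpha>9$ and every sufficiently large $\varphi_i$, there is an initial density for which $N_1=0$ but $N\ge N_0^{\nu}/C$.*

### 3.6 General homogeneous initial conditions

Finally we derive a lower bound with explicit constants. Take $V_E$, with $y_e\ge1+\sqrt3\,b$, and the general equations (2.1). We assume that the solution exists for as long as $\varphi\geq\varphi_e$.

Redefine $q=\max(p-2L_{,\varphi},0)$. Let $\beta\in(0,\sqrt{3/2}]$ be any number such that

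$$Q\le\beta(\rho-P)\ \ \text{for }\varphi\ge\varphi_e,\qquad q_i\le2\beta H_i,\tag{3.19}$$

and define $k$ using this $\beta$. The first condition covers any mixture of species with $0\le P_j\le\rho_j/3$ and couplings $\beta_{A_j}\le\beta$, of either sign. The species may exchange energy. The second condition holds for every initial velocity if $\beta=\sqrt{3/2}$.

Where $q>0$, the slope $L_{,\varphi}$ increases with time, so $\dot q\le-3Hq+Q$. Equations (2.1) then give

$$\tfrac d{dt}(q-2\beta H)\le-3H(q-2\beta H),\qquad\tfrac d{dt}(q+2\beta H)\le-q(3H+\beta q).$$

The first inequality preserves $q\le2\beta H$. The second also holds almost everywhere on the set $q=0$, because $\dot H\le0$. With $G=q+2\beta H$,

$$4\beta(3H+\beta q)-(3+2\beta^2)G=(3-2\beta^2)(2\beta H-q)\ge0 .$$

Hence $k\dot G/G\le-bq$.

Set $Z=y\,(2\beta H_0/G)^k$. Then $\dot Z/Z\ge-b(p-q)\ge-2b^2H_0/y$. Since $G\ge2\beta L$ and $L=H_0(y-1)/y$,

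$$\frac{dZ}{dn}\ge-2b^2\Big(\frac y{y-1}\Big)^{1+k},\qquad Z\le\psi(y)\equiv y\Big(\frac y{y-1}\Big)^k .$$

The derivative of $\psi$ is

$$\frac{d\psi}{dz}=\Big(\frac z{z-1}\Big)^{1+k}\Big(1-\frac{1+k}z\Big).$$

It is positive for $z\ge y_e$, because $k\le\sqrt{2/3}\,b$.

Until $Z$ first falls to $\psi(y_e)$, which happens no later than $t_e$, define $z\in[y_e,y]$ by $\psi(z)=Z$. The inequalities above give

$$\frac d{dn}\big[z-(1+k)\ln z\big]\ge-2b^2 .$$

Integrating, and using (2.6) with $d\ln a\ge dn$, we obtain the bound below. If $t_e=\infty$, it follows from (2.6) alone.

**Result 5.** *Assume (3.19). If $z_*\ge y_e$ and*

$$y_i\left(\frac{H_0}{H_i+q_i/(2\beta)}\right)^k\ge\psi(z_*),$$

*then*

$$N\ge\frac{3\alpha}4\Big[z_*-y_e-(1+k)\ln\frac{z_*}{y_e}\Big]-2.04 .\tag{3.20}$$

For the Starobinsky model with $q_i=0$, take $k=2/5$, $y_e=1+\sqrt2$ and $z_*=91$. Then $\psi(z_*)<92$ and the right side of (3.20) exceeds 60. This proves (1.2). For example, $\varphi_i\ge5.71$ suffices when $3H_i^2\le2V_0$. When $3H_i^2\le10^{10}V_0$, which is roughly the Planck density, $\varphi_i\ge11.2$ suffices.

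The exponent $1/5$ cannot be lowered in a criterion of this kind for arbitrary $N_*$. With any smaller exponent, data at the threshold would have $N_0S\to0$ as $r\to\infty$. By (1.1), $N$ would then be bounded by a constant of the model.

The effective potential actually evaluated in [6] has the matter term $\hat\rho\sinh^2(\varphi/\sqrt6)$ in place of $\hat\rho\,\Omega^{-1}$. Result 5 covers this choice too, with $y_e=5$, $\beta=\sqrt{3/2}$, $k=2/3$ and $z_*=93$. Sixty e-folds then occur if $y_i\ge94(3H_i^2/V_0)^{1/3}$. The density displayed in Figure 2 of [6] is $\hat\rho=100V_0/9$. Starting from rest in a flat universe at that density, $3H_i^2/V_0\le1+25y_i/9$, so every $\varphi_i\ge9.2$ gives at least 60 e-folds.

### 3.7 Universal attractors

In the strong-coupling limit of the universal attractors [15], the potential is $V_E$ with $\alpha=1$, but $A=e^{-\varphi/\sqrt6}$. Matter with $P\le\rho/3$ then has $Q\le0$. If $q_i=0$, condition (3.19) holds for arbitrarily small $\beta$. Letting $\beta\to0$ in Result 5 gives

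$$N\ge\tfrac34\big[y_i-y_e-\ln(y_i/y_e)\big]-2.04 .$$

At every initial density, the vacuum slow-roll count down to $y_e$ is therefore guaranteed, less 2.04 e-folds.

## 4 Discussion

Coupled matter moves the inflaton through a finite distance $\Delta(r)$ before it is diluted. The duration of plateau inflation is exponential in the field, so this displacement multiplies the number of e-folds by $S=e^{-b\Delta}$. We have shown that this description holds with a logarithmic error at all densities, including those at which the field leaves the plateau during matter domination.

For the Starobinsky model, the criterion $\hat\rho\sim V_0$ of [6] is replaced by (3.15). Below that threshold inflation survives. Above it no sufficiently long period of inflation occurs at any later time. For the potential $V_T$ with $\alpha>9$, matter can instead carry the field to the opposite plateau and start inflation there.

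The results have several limits. We have not evaluated the constant in (3.13), so at $N\simeq60$ the rigorous numerical statement is the lower bound (3.20). The evolution after the first descent is not classified for $\alpha\ge9$. The analysis is classical and homogeneous, and excludes positive spatial curvature. The robustness of plateau inflation to large inhomogeneities is debated even without coupled matter [16, 17], and extending (3.20) to that setting remains open.
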